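\documentclass[aps,prl,twocolumn,amsmath,amssymb,10pt]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\section}[1]{\textit{#1}.---}

\begin{document}

\title{Violating Bell Inequalities by a Guaranteed Margin Without Any Shared Reference Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two parties who share a singlet, but not even one reference direction, can violate a Bell inequality by a fixed margin for \textit{every} relative orientation of their devices. With three orthogonal measurements on one side and three equally spaced coplanar measurements on the other, the worst-case CHSH value is exactly $5/\sqrt6>2$. The guarantee therefore survives finite noise, unlike that of the known three-setting scheme, and no scheme with fewer projective settings in total has this property. Furthermore, we show that with $m_A$ and $m_B$ settings the best worst-case value is $2\sqrt2-(m_Am_B)^{-1+o(1)}$. For equal numbers of settings this rate is polynomially faster than that of random measurements.
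\end{abstract}

\maketitle

\section{Introduction}
The violation of a Bell inequality certifies entanglement from measurement statistics alone, and underlies device-independent quantum key distribution \cite{ekert,acin}. The standard test requires the two parties, Alice and Bob, to align their measurements. Alignment consumes resources \cite{BRS}, and encodings that avoid it need more complicated states \cite{cabello}. It is therefore useful to know what can be guaranteed with one pair of qubits per trial and a fixed list of measurements at each site.

With two orthogonal measurements each and no shared direction, the probability of a violation is $41.3\%$ \cite{liang}. One shared direction raises it to unity for a perfect singlet \cite{WLB}. Palsson \textit{et al.} tested both cases with photons and obtained $39.7\%$ and $99.3\%$ \cite{palsson}. Shadbolt \textit{et al.} \cite{shadbolt} and Wallman and Bartlett \cite{WB} removed the need for the shared direction by giving each party a triad of orthogonal measurements. To our knowledge, this remains the strongest few-setting guarantee for two qubits (see also Ref.~\cite{tabia}). However, these guarantees have no margin. Aligned triads only saturate the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{CHSH}, so any white noise makes the test fail on a set of orientations of positive measure.

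Here, we show that a margin can be had without adding a setting. If Bob replaces his triad by a \textit{trine}, three coplanar axes $60^\circ$ apart on the Poincar\'e sphere, the CHSH value is at least $5/\sqrt6\approx2.041$ for every orientation. For a state with the fidelity reported in Ref.~\cite{palsson}, the predicted probability of violation is then exactly $100\%$, with no shared direction. We also prove that six settings in total are necessary, and that they must be divided equally.

We then determine how fast the guaranteed value can approach the quantum maximum $2\sqrt2$ \cite{cirelson} as settings are added. With $m$ settings per party, simply covering each sphere evenly guarantees a shortfall of order $m^{-1}$. Independent random settings, studied numerically in Ref.~\cite{shadbolt}, typically leave a shortfall of order at least $m^{-8/5}$. We construct settings whose shortfall is $O(m^{-2})$ for every orientation, and prove that no settings have a better exponent.

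\section{Theoretical Background}
A setting is a projective qubit measurement $a\cdot\vec\sigma$, where $a$ is a unit vector on the local Poincar\'e sphere. Relabeling the outcomes replaces $a$ by $-a$. We therefore describe Alice's $m_A$ settings by a set $\cA=-\cA$ of at most $2m_A$ vectors, and Bob's $m_B$ settings by a set $\cB=-\cB$. The two spheres are related by an unknown rotation $R\in SO(3)$, which is constant during the run. The singlet gives unbiased outcomes with correlations $-a\cdot Rb$.

The largest CHSH value contained in the statistics is
\begin{align}
S(R)&=\max_{\substack{a,a'\in\cA\\ b,b'\in R\cB}}
\left[a\cdot(b+b')+a'\cdot(b-b')\right]\nonumber\\
&=\max_{a,a'\in\cA}\left[H(a+a')+H(a-a')\right],
\label{eq:S}
\end{align}
where $H(u)=\max_{b\in R\cB}u\cdot b$. Choices that repeat a setting give at most $2$, so a CHSH inequality is violated exactly when $S(R)>2$. The parties can select the inequality on one part of their data and test it on the rest, without changing any setting. Our figure of merit is
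\beq
S_{\min}=\min_R S(R).
\eeq

Near the quantum maximum we use the standard sum-of-squares form of Tsirelson's bound. Let $w=(b+b')/\sqrt2$ and $w'=(b-b')/\sqrt2$. Expanding the squares, with $|w|^2+|w'|^2=2$, gives
\begin{multline}
a\cdot(b+b')+a'\cdot(b-b')\\
=2\sqrt2-\frac{|a-w|^2+|a'-w'|^2}{\sqrt2}.
\label{eq:sos}
\end{multline}

A margin in $S_{\min}$ translates into noise tolerance. White noise with visibility $V$ multiplies $S$ by $V$. More generally, let $\rho$ be any two-qubit state whose fidelity with the closest maximally entangled state is $F$. Local unitaries diagonalize its correlation matrix \cite{horodecki}. Averaging over conjugation by the identity and the three operators $\sigma_i\otimes\sigma_i$ then produces a mixture of Bell states with the same correlation matrix. Fidelities with maximally entangled states depend only on this matrix, so the largest weight in the mixture is $F$. Choosing the best inequality for that component, and applying Tsirelson's bound to the rest, gives
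\beq
S_\rho(R)\ge F S_{\min}-2\sqrt2\,(1-F)\quad\text{for all }R.
\label{eq:noise}
\eeq

\section{Three-Setting Implementation}
Let Bob measure a trine, so that $R\cB$ is a regular hexagon in a plane with unit normal $\nu$. For photons, he can analyze linear polarization at $0^\circ$, $30^\circ$ and $60^\circ$. Take two settings $a,a'$ of Alice with
\beq
h=|\nu\cdot(a\times a')|>0,
\eeq
and let $u,v$ be the projections of $a+a'$ and $a-a'$ onto Bob's plane. Then $|u\times v|=2h$ and $S\ge H(u)+H(v)$.

Now turn the hexagon within its plane. The quantity $H(u)$ equals $|u|$ times the cosine of the angle from $u$ to the nearest vertex. It is thus concave in the turning angle between the kinks at which $u$ points midway between two vertices. The same holds for $H(v)$, so the sum attains its minimum at a kink of one of the two terms. At a kink of $H(u)$ we have $H(u)=\sqrt3\,|u|/2$. Two opposite vertices are then perpendicular to $u$, so $H(v)\ge|u\times v|/|u|=2h/|u|$. The same reasoning applies with $u$ and $v$ exchanged. Squaring, we obtain
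\beq
S^2\ge\min\{G(|u|^2),G(|v|^2)\}\ge4\sqrt3\,h,
\label{eq:trine}
\eeq
where
\beq
G(\xi)=\frac{3\xi}{4}+2\sqrt3\,h+\frac{4h^2}{\xi}.
\eeq
The last step in Eq.~\eqref{eq:trine} is the inequality of arithmetic and geometric means.

Suppose first that the parties share the direction $\nu$, and that Alice uses two orthogonal settings perpendicular to it. Then $h=1$ and $|u|^2=|v|^2=2$, so $S\ge\sqrt2+\sqrt6/2\approx2.639$. One more setting than in Refs.~\cite{WLB,palsson} thus guarantees a violation for all $V\ge0.758$. If the parties' versions of the shared direction differ by an angle $\phi$, then $h=|\cos\phi|$ and
\beq
S\ge2\bigl(\sqrt3\,|\cos\phi|\bigr)^{1/2}.
\eeq
A violation remains certain for all $\phi\le54.7^\circ$.

When no direction is shared, Alice uses an orthogonal triad $e_1,e_2,e_3$. Our first main result is that, for a triad and a trine,
\beq
S_{\min}=5/\sqrt6 .
\label{eq:main1}
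\eeq

To prove this, relabel Alice's settings and outcomes so that the components of $\nu$ obey $0\le\nu_1\le\nu_2\le\nu_3$. Take $a=e_1$ and $a'=e_2$. Then $h=\nu_3\ge1/\sqrt3$ and $\nu_1^2\ge1-2h^2$, while
\beq
|u|^2=2-(\nu_1+\nu_2)^2,\quad |v|^2=2-(\nu_2-\nu_1)^2 .
\eeq
We show that $G\ge25/6$ at both arguments.

For $v$, we have $(\nu_2-\nu_1)^2\le\nu_2^2-\nu_1^2\le3h^2-1$. Hence $3-3h^2\le|v|^2\le2$, and
\beq
G(|v|^2)\ge\frac94-\frac{h^2}{4}+2\sqrt3\,h\ge\frac{25}{6},
\eeq
because the middle expression increases on $[0,1]$ and equals $25/6$ at $h=1/\sqrt3$.

For $u$, if $h^2\ge3/8$ then $G\ge4\sqrt3\,h\ge3\sqrt2>25/6$. Otherwise we use
\beq
(\nu_1+\nu_2)^2\ge1-h^2+2\nu_1^2\ge3-5h^2,
\eeq
which gives $|u|^2\le5h^2-1<7/8$. Since $h\ge1/\sqrt3$, we have $G(\xi)\ge3\xi/4+2+4/(3\xi)$, and this bound decreases for $\xi<4/3$. Therefore
\beq
G(|u|^2)>\frac{21}{32}+2+\frac{32}{21}>\frac{25}{6}.
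\eeq

This proves $S_{\min}\ge5/\sqrt6$. For equality, orient Bob's trine along $(2,-1,-1)/\sqrt6$ and its cyclic permutations. Then $H(e_i+e_j)=2/\sqrt6$ and $H(e_i-e_j)=3/\sqrt6$ for all $i\ne j$, which completes the proof of Eq.~\eqref{eq:main1}.

Every orientation therefore gives a violation when $V>2\sqrt6/5\approx0.980$. By Eq.~\eqref{eq:noise}, the same is true of every two-qubit state with $F\ge0.9916$. The source of Ref.~\cite{palsson} had $F=0.994\pm0.001$. With ideal analyzers, Eq.~\eqref{eq:noise} gives $S_\rho\ge2.012$ at the central value and $S_\rho\ge2.007$ at the lower end of this range.

A seventh setting enlarges the margin. Let Alice use the four body diagonals of a cube. Their cross products are $\frac23(\pm1,\pm1,0)$ and permutations, so some pair has $h=\frac23(\nu_2+\nu_3)\ge\frac23$. Equation~\eqref{eq:trine} then gives $S_{\min}\ge2(2/\sqrt3)^{1/2}\approx2.149$, which tolerates all $V\ge0.931$.

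The number of settings in Eq.~\eqref{eq:main1} cannot be reduced. A party with a single setting never produces a violation. We claim that if Alice has two settings and Bob has at most four, then for some $R$ the statistics violate no Bell inequality at all.

Choose a plane through the origin containing Bob's first two axes, and one containing the others. Let $\nu$ be a unit vector lying in both. Projected onto $\nu^\perp$, all of Bob's vectors lie on two lines and have length at most one. In a suitable orthonormal basis $e,e'$ of $\nu^\perp$, these lines point along $\cos\beta\,e\pm\sin\beta\,e'$ with $\beta\in[0,\pi/2]$. Choose $R$ so that Alice's settings $a,a'$ are $\cos\alpha\,e\pm\sin\alpha\,e'$, where $2\alpha$ is the angle between them. The numbers $\tau_\pm=H(a\pm a')/2$ then satisfy
\beq
\tau_++\tau_-\le\cos\alpha\cos\beta+\sin\alpha\sin\beta\le1 .
\eeq
Now let the parties share a fair sign $\lambda$ and a random choice among three branches. With probability $\tau_\pm$, Alice's outcomes for $(a,a')$ are $(\lambda,\pm\lambda)$, and Bob's outcome for $b\in R\cB$ has mean $-\lambda(a\pm a')\cdot b/(2\tau_\pm)\in[-1,1]$. In the remaining branch both toss independent fair coins. This local model has unbiased outcomes and correlations $-a\cdot b$ and $-a'\cdot b$, which proves the claim.

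\section{Many-Setting Implementation}
Let $\Delta(m_A,m_B)$ be the infimum of $2\sqrt2-S_{\min}$ over all choices of $m_A,m_B\ge2$ settings. Our second main result is that, for every $\kappa>0$, there is $c_\kappa>0$ such that
\beq
\frac{c_\kappa}{(m_Am_B)^{1+\kappa}}\le\Delta(m_A,m_B)\le\frac{C}{m_Am_B}.
\label{eq:main2}
\eeq
Throughout, $C$ and the constants in $O(\cdot)$ are absolute, and $C$ may change from line to line.

We begin with the upper bound. If Alice has two orthogonal settings, Bob can cover his sphere to accuracy $O(m_B^{-1/2})$, which gives $\Delta=O(1/m_B)$. The task is to divide this cost between the parties. By Eq.~\eqref{eq:sos}, only nearly orthogonal pairs of settings are useful, so each setting should belong to many such pairs. The vectors $(x,y,1)$ and $(s,-1,t)$ are orthogonal exactly when the point $(x,y)$ lies on the line $y=sx+t$. We therefore adapt Elekes' grid of points and lines \cite{elekes}, which attains the Szemer\'edi-Trotter incidence bound.

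Fix integers $1\le k\le n$ and $r\ge1$, with $r=1$ unless $k=n$. Set
\beq
\eta=\frac1n,\qquad\zeta=\frac1{nk},\qquad\epsilon=\frac\zeta r,
\eeq
so that $\eta^2\le\zeta\le\eta$. Bob measures along all the vectors
\beq
B=(x,y,1),\qquad B'=(s,-1,t)
\eeq
and their coordinate permutations, where $x,s\in\eta\mathbb Z$ and $y,t\in\zeta\mathbb Z$ lie in $[-22,22]$. He has $O(n^2k)$ settings.

Alice's settings lie in two thin patches of her sphere. These consist of the unit vectors that differ from $(e_1\pm e_2)/\sqrt2$ by at most $C\zeta$ in the first two coordinates and $C\eta$ in the third, for a sufficiently large $C$. She covers each patch to accuracy $\epsilon$. A patch has dimensions $O(\zeta)\times O(\eta)$, so she needs $O(\zeta\eta/\epsilon^2)=O(kr^2)$ settings.

Given any $R$, let $f_i=R^{-1}e_i$ be Alice's axes in Bob's coordinates. Some component of $f_1\times f_2$ has modulus at least $1/\sqrt3$, so $|(f_1)_i(f_2)_j|>1/4$ for some $i\ne j$. After a permutation of coordinates, $f_1$ and $f_2$ are thus proportional to $B_0=(x_0,y_0,1)$ and $B_0'=(s_0,-1,t_0)$, with all entries in $[-4,4]$ and $y_0=s_0x_0+t_0$.

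Choose grid values by rounding to the nearest, in this order: $x_0$ to $x$, $s_0$ to $s$, $s_0x+t_0$ to $y$, and $y-sx$ to $t$. Then $|x|,|s|\le4$, $|y|\le6$ and $|t|\le22$. By construction, $B-B_0$ and $B'-B_0'$ are $O(\eta)$, and
\beq
B\cdot B_0'=O(\zeta),\qquad B\cdot B'=O(\epsilon).
\eeq
The second estimate holds because either $\epsilon=\zeta$, or else $k=n$, in which case $sx\in\zeta\mathbb Z$ and $B\cdot B'=0$. Moreover,
\beq
(B-B_0)\cdot(B'-B_0')=(x-x_0)(s-s_0)=O(\eta^2),
\eeq
and expanding the left side gives $B_0\cdot B'=O(\zeta)$.

Normalize $B$ and $B'$, with suitable signs, to unit vectors $b$ and $b'$ within $O(\eta)$ of $f_1$ and $f_2$. We have $b\cdot f_2=O(\zeta)$ and $1-b\cdot f_1=|b-f_1|^2/2=O(\zeta)$, and likewise for $b'$. Thus $w$ and $w'$ differ from $(f_1\pm f_2)/\sqrt2$ by $O(\zeta)$ along $f_1,f_2$ and by $O(\eta)$ along $f_3$. Their squared lengths are $1\pm b\cdot b'=1+O(\epsilon)$. Hence $Rw$ and $Rw'$ lie within $O(\epsilon)$ of Alice's patches, and so within $O(\epsilon)$ of two of her settings. Equation~\eqref{eq:sos} gives
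\beq
2\sqrt2-S_{\min}=O(\epsilon^2)=O\!\left(\frac1{kr^2\cdot n^2k}\right).
\eeq

It remains to choose the integers. By symmetry, assume $m_A\le m_B$. Let the two counts of settings be at most $C_0kr^2$ and $C_0n^2k$. If $m_A<C_0$, the two-setting scheme above suffices. Otherwise put $\bar m_A=m_A/C_0$ and $\bar m_B=m_B/C_0$. If $\bar m_A^3\le\bar m_B$, take $k=\lfloor\bar m_A\rfloor$, $n=\lfloor(\bar m_B/k)^{1/2}\rfloor$ and $r=1$. If not, take $n=k=\lfloor\bar m_B^{1/3}\rfloor$ and $r=\lfloor(\bar m_A/k)^{1/2}\rfloor$. In both cases $\bar m_A/8\le kr^2\le\bar m_A$ and $\bar m_B/8\le n^2k\le\bar m_B$. This proves the upper bound in Eq.~\eqref{eq:main2}.

\section{Theoretical Limit}
We prove the lower bound in a stronger form, assuming only that $S(R)\ge2\sqrt2-\Delta$ for half of all rotations in Haar measure. We may take $\Delta>0$ to be small, since larger values are absorbed into $c_\kappa$.

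Put $d=2^{1/4}\sqrt\Delta$. By Eq.~\eqref{eq:sos}, each such $R$ has a \textit{witness}: vectors $a,a'\in\cA$ and $b,b'\in\cB$ with
\beq
|a-Rw|\le d,\qquad|a'-Rw'|\le d.
\label{eq:witness}
\eeq
Since $w\cdot w'=0$ and $|w|^2=1+b\cdot b'\le2$, a witness also obeys
\beq
|a\cdot a'|\le3d,\qquad|b\cdot b'|\le3d.
\label{eq:orth}
\eeq
Four independent uniform vectors satisfy these conditions with probability $O(d^5)$. With $m$ random settings per party, a witness thus exists with probability $O(m^4\Delta^{5/2})$. This gives the limit $m^{-8/5}$ quoted earlier.

For general settings we must bound the number of nearly orthogonal pairs. We use the high-low method of Guth, Solomon and Wang \cite{GSW}, iterated over scales on uniform subsets as in Refs.~\cite{DOW,CPZ}. Fix an integer $M\ge5$, set $\delta_j=M^{-j}$, and let $T$ be the largest integer with $\delta_T\ge6d$. For $0\le j\le T$, partition $\mathbb R^3$ into nested grids of \textit{level-$j$ cubes} of side $\delta_j/10$. Call a level-$T$ cube that meets $\cA$ a \textit{leaf}, and pick one representative vector of $\cA$ in each leaf. Do the same, separately, for $\cB$.

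The first step is to sort each party's leaves into evenly distributed classes. Start with a single class, and proceed through $j=T-1,\dots,0$. Within each current class, label every occupied level-$j$ cube by $\lfloor\log_2c\rfloor$, where $c\le M^3$ is its number of occupied level-$(j+1)$ subcubes. Split the class according to this label. The split does not change any count at finer levels. We end with at most $K^T$ classes, where $K=1+3\log_2M$.

In a final class, the numbers of leaves in two occupied cubes of the same level differ by a factor of at most $2^T$. Let $\mu$ be the uniform distribution on the representatives of the class, and $N(j)$ the number of level-$j$ cubes it occupies. Each such cube $Q$ has
\beq
2^{-T}/N(j)\le\mu(Q)\le2^T/N(j).
\label{eq:uniform}
\eeq
By the pigeonhole principle, there are four classes, one for each of $a,a',b,b'$, whose leaves contain witnesses for a set of rotations of measure $\omega\ge K^{-4T}/2$. Index them by $i=1,\dots,4$, and define $\cN_j=\prod_iN_i(j)$ and
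\begin{align}
p_j&=(\mu_1\times\mu_2)\{|a\cdot a'|\le\delta_j\},\nonumber\\
q_j&=(\mu_3\times\mu_4)\{|b\cdot b'|\le\delta_j\}.
\end{align}

The second step is a volume count. Consider a quadruple of level-$j$ cubes containing one of these witnesses. Each cube has diameter less than $\delta_j/4$. By Eq.~\eqref{eq:orth}, all representatives in these cubes therefore satisfy the conditions defining $p_j$ and $q_j$. By Eq.~\eqref{eq:uniform}, there are at most $16^T\cN_jp_jq_j$ such quadruples of cubes. By Eq.~\eqref{eq:witness}, two rotations with witnesses in the same quadruple agree to $O(\delta_j)$ on two orthogonal vectors of length at least $1/\sqrt2$. Each quadruple thus accounts for Haar measure $O(\delta_j^3)$, and
\beq
\omega\le C\,16^T\delta_j^3\,\cN_j\,p_jq_j .
\label{eq:cover}
\eeq

The third step compares neighboring scales. We claim that, for $1\le j\le T$,
\beq
p_j\le\frac5M\,p_{j-1}
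+C\,2^T\left(\frac{M}{\delta_jN_1(j)N_2(j)}\right)^{1/2},
\label{eq:highlow}
\eeq
and likewise for $q_j$. Write $\delta=\delta_j$. Spread each point of $\mu_i$ uniformly over the spherical cap within Euclidean distance $\delta$ of it, which has area $\pi\delta^2$. Call the resulting probability density $g_i$. A cap meets $O(1)$ level-$j$ cubes, so
\beq
\|g_i\|_2^2\le\|g_i\|_\infty\le\frac{C\,2^T}{\delta^2N_i(j)}.
\label{eq:norm}
\eeq
Spreading changes scalar products by at most $2\delta$. Hence $p_j$ is at most the probability that $|x\cdot x'|\le3\delta$, where $x$ and $x'$ are drawn independently from $g_1$ and $g_2$. Define $\psi$ by
\beq
\mathbf 1[|t|\le3\delta]=\frac5M\,\mathbf 1[|t|\le3M\delta/5]+\psi(t).
\eeq
The first term contributes at most $5p_{j-1}/M$, because $3M\delta/5+2\delta\le\delta_{j-1}$. The function $\psi$ is supported in $|t|\le3M\delta/5\le3/5$, and satisfies $\int\psi=0$ and $\int|\psi|\le12\delta$.

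By the Funk-Hecke formula \cite{muller}, the operator on $L^2(S^2)$ with kernel $\psi(x\cdot x')$ multiplies spherical harmonics of degree $\ell$ by $\lambda_\ell=2\pi\int\psi(t)P_\ell(t)\,dt$, where $P_\ell$ is the Legendre polynomial. In particular $\lambda_0=0$. For $\ell\ge1$, Bernstein's inequality states that $|P_\ell(\cos\theta)|\le(2/(\pi\ell\sin\theta))^{1/2}$ \cite{szego}. Together with $(1-t^2)P_\ell'=\ell(P_{\ell-1}-tP_\ell)$, it gives $|P_\ell|\le C\ell^{-1/2}$ and $|P_\ell'|\le C\ell^{1/2}$ on $|t|\le3/5$. We estimate $\lambda_\ell$ directly, and again after subtracting $P_\ell(0)$ from $P_\ell$:
\beq
|\lambda_\ell|\le C\min\{\delta\ell^{-1/2},M\delta^2\ell^{1/2}\}
\le CM^{1/2}\delta^{3/2}.
\eeq
So $\psi$ contributes at most $CM^{1/2}\delta^{3/2}\|g_1\|_2\|g_2\|_2$. With Eq.~\eqref{eq:norm}, this proves Eq.~\eqref{eq:highlow}.

The last step couples the two parties through the quantity $z_j=p_jq_j/\delta_j$, which starts at $z_0\le1$. Both $p_j$ and $q_j$ are nonincreasing in $j$. So if $p_j\le10p_{j-1}/M$ or $q_j\le10q_{j-1}/M$, then $z_j\le10z_{j-1}$. Otherwise, for both parties, the first term on the right of Eq.~\eqref{eq:highlow} is less than half the left side. Multiplying the two inequalities and squaring then gives
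\beq
(p_jq_j)^2\le\frac{C\,16^TM^2}{\delta_j^2\,\cN_j}.
\eeq
Eliminating $\cN_j$ with Eq.~\eqref{eq:cover} yields $z_j\le C\,256^TM^2/\omega$. One of the two cases holds at every $j$, so by induction
\beq
z_T\le C\,2560^TM^2/\omega .
\eeq

We insert this into Eq.~\eqref{eq:cover} at $j=T$, and use $\cN_T\le16(m_Am_B)^2$, $\omega\ge K^{-4T}/2$ and $16\cdot2560<203^2$. The result is
\beq
m_Am_B\ge\frac{\delta_T^{-2}}{CM\,(203K^4)^T}.
\eeq
Given $\kappa$, set $\gamma=\kappa/(1+\kappa)$. Since $K$ grows only logarithmically, we can fix $M$ so large that $203K^4\le M^{2\gamma}$. Then $m_Am_B\ge\delta_T^{-2(1-\gamma)}/(CM)$. Finally, $\delta_T<6Md$ and $d^2=\sqrt2\,\Delta$ give $\Delta\ge c_\kappa(m_Am_B)^{-1-\kappa}$. This completes the proof of Eq.~\eqref{eq:main2}.

\section{Conclusions}
We have shown that a triad and a trine violate the CHSH inequality by a fixed margin for every relative orientation, using the smallest possible number of projective settings. The scheme needs only standard, locally calibrated polarization analyzers and a state quality that has already been reported. We have also found the optimal exponent with which additional settings make up for a missing reference frame. In particular, as $V$ decreases to $1/\sqrt2$, the number of settings per party that is necessary and sufficient for a guaranteed CHSH violation is $(V-1/\sqrt2)^{-1/2+o(1)}$.

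Our results concern exact expectation values, and do not address finite statistics or detection efficiency. We have not optimized the constants in Eq.~\eqref{eq:main2}. We leave open whether $\kappa$ can be set to zero, and whether some other choice of three settings per party exceeds $5/\sqrt6$.

In related work, nonorthogonal (tetrahedral) settings were found to improve multipartite violations without shared frames \cite{senel}. Bell tests whose measurement directions fluctuate from trial to trial have also been demonstrated recently \cite{cieslinski}.

\end{document}
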